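\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Size scaling of interaction induced $\mathcal{PT}$ symmetry breaking in dissipative Fermi-Hubbard chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the $\mathcal{PT}$ threshold $\gamma_c$ of the Fermi-Hubbard chain with balanced gain and loss at its ends depends on the length $L$. For long chains with $|U|\ge t$, we prove that $\gamma_c$ lies between two constant multiples of $t^2/(|U|L)$ for every particle number $2\le N\le 2L-2$, including half filling. For fixed $N\ge2$ and any $U\ne0$, we obtain the exact asymptotic law $\gamma_c\simeq\pi t^2/(|U|L)$. An arbitrarily weak interaction therefore removes the finite threshold of free fermions as $L\to\infty$, but the unbroken phase shrinks only as $1/L$ despite the exponentially dense spectrum. The lower bounds come from an explicit matrix product metric. The upper bound comes from a branch point of the $\eta$-paired solution of the Bethe ansatz equations.
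\end{abstract}
\maketitle

\section{Introduction}

Particle loss is hard to avoid in a quantum gas, and it can also be imposed on purpose. As long as no atom has escaped, the gas evolves under a non-Hermitian Hamiltonian \cite{Daley}. A suitable loss profile makes this Hamiltonian parity-time ($\mathcal{PT}$) symmetric up to a uniform damping \cite{Bender,Luo}. The spectrum can then stay real up to a critical dissipation $\gamma_c$, where complex conjugate eigenvalues appear. The dependence of $\gamma_c$ on the size decides whether the unbroken phase can be seen in a large system.

For free particles with hopping $t$ and with gain and loss at the two ends of a chain, $\gamma_c$ stays close to $t$ at large length \cite{Jin}, although disorder can make the threshold exponentially small \cite{Bendix}. Pan, Wang, Cui and Chen \cite{Pan} showed that the Hubbard interaction $U$ can itself break the symmetry. They derived the strong-coupling threshold $U_c=t^2/\gamma$ for two sites and found the instability numerically for four sites. Related exact results concern spin chains. The XXZ chain has a real spectrum when its imaginary boundary fields are tuned to the quantum group invariant value \cite{Korff,Morin}. For other boundary fields, Bethe ansatz studies have found boundary bound states, scale-free states and phase diagrams in the thermodynamic limit \cite{Kattel,Wang}, and Ref.~\cite{Wang} lists the Hubbard chain as a further problem. To our knowledge, the threshold of the Hubbard chain of general length has not been determined. The difficulty is that exponentially many levels must be controlled at once.

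In this work, we prove upper and lower bounds on $\gamma_c$ for the model of Ref.~\cite{Pan}. They have the same order $1/L$ at every filling, and they coincide asymptotically at fixed particle number. Our matrix product construction is modeled on the Lax operators found by Prosen \cite{Prosen} and by Popkov and Prosen \cite{Popkov} for the steady state of the boundary driven Hubbard chain. Their auxiliary ladder is semi-infinite. We use a doubly infinite ladder, which leaves a free parameter, and prove that this parameter can be chosen to give a positive metric. Neither the string hypothesis nor completeness of the Bethe ansatz is assumed.

Section~\ref{sec2} defines the model and states the results. Section~\ref{sec3} constructs the metric, and Sec.~\ref{sec4} locates a branch point of the spectrum. We summarize and comment on experiments in Sec.~\ref{sec5}.

\section{Dissipative Fermi-Hubbard chain: Critical dissipation}\label{sec2}

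We consider $L\ge2$ sites with
\begin{equation}
H=-t\sum_{j=1}^{L-1}\sum_\sigma(c_{j\sigma}^\dagger c_{j+1,\sigma}+{\rm h.c.})+U\sum_{j=1}^L n_{j\uparrow}n_{j\downarrow}+i\gamma(n_L-n_1).\label{H}
\end{equation}
This describes one-body loss at the rates $6\gamma$ on the first site, $4\gamma$ in the bulk and $2\gamma$ on the last site. For an initial state with $N$ atoms, the $N$-particle block $\varrho_N$ of the Lindblad density matrix obeys \cite{Pan}
\begin{equation}
\widetilde\rho(\tau)\equiv e^{4N\gamma\tau}\varrho_N(\tau)=e^{-iH\tau}\varrho_N(0)e^{iH^\dagger\tau}.
\end{equation}
We define $\gamma_c(L,N,U)$ as the infimum of all $\gamma>0$ for which $H$ has a nonreal eigenvalue with $N$ particles. Our three results involve universal positive constants $c$ and $C_0$.

(i) For all $L$ and all real $U$, the Hamiltonian is similar to a Hermitian operator on the whole Fock space whenever
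\begin{equation}
0\le\gamma\le\frac{c\,t^2}{(|U|+t)L}.\label{lower}
\end{equation}

(ii) Let $2\le N\le2L-2$ and $|U|L\ge C_0t$. Put $\ell=L$ for even $N$ and $\ell=L-1$ for odd $N$. Then $\gamma_c<t$ and
\begin{equation}
\frac{\gamma_c}{1+\gamma_c^2/t^2}<\frac{t^2}{|U|}\,\frac{2\ell-1}{\ell-1}\tan\frac{\pi}{2\ell}.\label{upper}
\end{equation}

(iii) For fixed $N\ge2$ and fixed $U\neq0$,
\begin{equation}
\lim_{L\to\infty}L\gamma_c=\frac{\pi t^2}{|U|}.\label{limit}
\end{equation}

By (i) and (ii), $\gamma_c$ has the order $t^2/(|U|L)$ in long chains, uniformly in the filling and in $|U|\ge t$. In the range (\ref{lower}), $\widetilde\rho(\tau)$ is bounded in time for every initial state, including the antiferromagnetic Mott state. When a complex pair is present, $\widetilde\rho(\tau)$ grows exponentially for generic initial states.

From now on $t=1$. Combined with a reflection of the chain, the map $c_{j\sigma}\to(-1)^jc_{j\sigma}$ sends $H(U)$ to $-H(-U)$, and the map $c_{j\sigma}\to(-1)^jc^\dagger_{j\sigma}$ exchanges $N$ and $2L-N$ up to a real energy shift. Thus $\gamma_c$ is unchanged by $U\to-U$ and by $N\to2L-N$. In Secs.~\ref{sec3} and \ref{sec4}, $C$ denotes universal constants whose values may change from line to line.

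\section{Dissipative Fermi-Hubbard chain: Unbroken phase}\label{sec3}

Suppose that an operator $\Omega$ satisfies
\begin{equation}
\Omega H=H^\dagger\Omega .\label{inter}
\end{equation}
Then so does $\Theta=(\Omega+\Omega^\dagger)/2$. If $\Theta>0$, it is a metric and $\Theta^{1/2}H\Theta^{-1/2}$ is Hermitian \cite{Scholtz}. We first give a family of solutions of Eq.~(\ref{inter}) and then prove positivity.

\subsection{Matrix product solution}

We make the gauge change $c_{j\sigma}\to i^jc_{j\sigma}$ and set
\begin{equation}
\kappa=\frac{\gamma}{1+\gamma^2},\qquad w=4\kappa,\qquad\epsilon=U\kappa .
\end{equation}
Let $\lambda$ be a free parameter. On an auxiliary space with basis $|m\rangle$, $m\in\mathbb Z$, define $\mathsf q|m\rangle=(1+i\epsilon m)|m\rangle$ and
\begin{equation}
\begin{split}
&\mathsf a=\mathsf q+\lambda,\qquad \mathsf d=-4(\mathsf q-i\epsilon-\lambda),\qquad f_m^2=(1+i\epsilon m)^2-\lambda^2-4\kappa^2,\\
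&\mathsf b|m\rangle=2f_m|m+1\rangle,\qquad \mathsf c|m+1\rangle=-2f_m|m\rangle .
\end{split}\label{rep}
\end{equation}

We write fermion operators through their Weyl symbols. The Grassmann variables $\bar\psi_{j\sigma}$ and $\psi_{j\sigma}$ stand for $c^\dagger_{j\sigma}$ and $c_{j\sigma}$, except that the product $\bar\psi_{j\sigma}\psi_{j\sigma}$ stands for $n_{j\sigma}-\frac12$. Introduce the doublets $x_j=(\bar\psi_{j\uparrow},\bar\psi_{j\downarrow})$ and $y_j=(-\psi_{j\downarrow},\psi_{j\uparrow})$. For odd doublets $\theta$ and $\zeta$, put $(\theta\zeta)=\theta_1\zeta_2-\theta_2\zeta_1=(\zeta\theta)$ and $\theta^2=\theta_1\theta_2$. On one site,
\begin{equation}
x^2=D^\dagger,\qquad y^2=-D,\qquad x^2y^2=-V,\qquad (xy)=n-1,
\end{equation}
where $D=c_\downarrow c_\uparrow$ and $V=(n_\uparrow-\frac12)(n_\downarrow-\frac12)$.

Our solution is the operator with the symbol
\begin{equation}
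\begin{split}
\Omega(\lambda)&=2^{-L}(1+\lambda)B_0B_1\cdots B_L,\\
B_j&=\mathsf a+\mathsf b\,x_j^2+\mathsf c\,y_{j+1}^2+\mathsf d\,x_j^2y_{j+1}^2+w(x_jy_{j+1}),\qquad 1\le j<L,\\
B_0&=\langle0|(1+\mathsf c\,y_1^2/a_*),\qquad B_L=(1+\mathsf b\,x_L^2/a_*)|0\rangle,
\end{split}\label{MPO}
\end{equation}
where $a_*=1+\lambda-2\gamma\kappa\ne0$. It conserves the particle number. Appendix~\ref{appA} verifies Eq.~(\ref{inter}).

It is useful to build $\Omega$ one site at a time. Equation (\ref{rep}) gives $\mathsf d-\mathsf b\mathsf a^{-1}\mathsf c=-w^2(\mathsf a-i\epsilon)^{-1}$. Hence
\begin{equation}
P_n\equiv2^{-n}B_0\cdots B_n=\mathcal F_n(1+\mathsf a^{-1}\mathsf c\,y_{n+1}^2)+(\mathcal O_ny_{n+1})+\mathcal D_ny_{n+1}^2,
\end{equation}
where $\mathcal F_n,\mathcal O_n,\mathcal D_n$ are auxiliary row vectors of operators on the first $n$ sites. With $x=x_{n+1}$, they obey
\begin{equation}
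\mathcal F_{n+1}=\tfrac12P_n(\mathsf a+\mathsf bx^2),\qquad
\mathcal O_{n+1}=\tfrac w2P_nx,\qquad
\mathcal D_{n+1}=-\tfrac{w^2}2P_n(\mathsf a-i\epsilon)^{-1}x^2 .\label{rec}
\end{equation}
Initially $\mathcal F_0=\langle0|$, $\mathcal O_0=0$ and $\mathcal D_0=2\gamma\kappa\langle0|\mathsf c/[a_*(1+\lambda)]$. If $\mathsf b$ is multiplied by $(1+\lambda)/a_*$ in the last step, then $\Omega=\mathcal F_L|0\rangle$. The part of the recursion that takes $\mathcal F_n$ to $\mathcal F_{n+1}$ is right multiplication by
\begin{equation}
\mathsf L=\lambda(1-\Pi)+\mathsf q\Pi+\tfrac12\mathsf bD^\dagger-\tfrac12(1+i\epsilon\mathsf a^{-1})\mathsf cD-\tfrac12w^2\mathsf a^{-1}V,\label{Lax}
\end{equation}
where $\Pi=2V+\frac12$ projects on the empty and doubly occupied states of the new site.

\subsection{Positivity of the metric}

We now take $\lambda=1/2$ and put $\delta=\kappa+|\epsilon|$, so that Eq.~(\ref{lower}) implies $\delta L\le c$. The plan is to write $\Theta$ as an average of Hermitian operators and to show that none of them can acquire a zero eigenvalue.

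Identify a row vector $\sum_mA_m\langle m|$ with the function $A(\phi)=\sum_mA_me^{im\phi}$, and let a prime denote $\partial_\phi$. Put $p=\epsilon\partial_\phi$, $q=1+p$ and $f(p)=\sqrt{q^2-\frac14-4\kappa^2}$. Right multiplication by $\mathsf q$, $\mathsf b$ and $\mathsf c$ becomes $q$, $2e^{-i\phi}f(p-i\epsilon)$ and $-2e^{i\phi}f(p)$, respectively.

We call $\chi$ a multiplier if
\begin{equation}
\chi(p)=\chi_1p+\int_0^\infty e^{-ps}d\mu(s),\qquad|\chi_1|+\int_0^\infty e^{s/10}d|\mu|(s)\le C .\label{mult}
\end{equation}
It acts as $\chi A=\chi_1\epsilon A'+\int A(\phi-\epsilon s)\,d\mu(s)$. Measures with the weighted norm in Eq.~(\ref{mult}) form a Banach algebra, in which $1/(q+z)$ has norm at most $10/9$ for ${\rm Re}\,z\ge0$. For small $\kappa$, the binomial series of $f-q$ in powers of $1/q$ converges in this algebra, and we use it to fix the branch of $f$. Thus $f$ is a multiplier with a real measure, and $f/(q+\lambda)$ is a multiplier. By the resolvent identity, $f(p-i\epsilon)-f(p)$ is $\epsilon$ times a multiplier.

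Let $\mathcal M$ denote any sum of at most $C$ terms of the form $Oe^{ik\phi}\chi(p)$, each applied to one of its listed arguments. Here $|k|\le1$, and $O$ acts on the new site with $\|O\|\le C$. Equation (\ref{Lax}) has the form $\mathcal L+\delta\mathcal M$, also in the last step, with
\begin{equation}
\mathcal L=\tfrac12(1-\Pi)+\Pi q+\sigma_\phi f(p),\qquad\sigma_\phi=e^{-i\phi}D^\dagger+e^{i\phi}D .
\end{equation}
The map $\mathcal L$ commutes with $A(\phi)\mapsto A(\phi)^\dagger$. Since $\sigma_\phi^2=\Pi$ and $f(0)^2\le3/4$, the one-site operator $G_*=\mathcal L1$ is positive, with
\begin{equation}
G_*^{-1}=2(1-\Pi)+\frac{\Pi-f(0)\sigma_\phi}{1-f(0)^2}.\label{Ginv}
\end{equation}
Write $\mathcal F_n(\phi)=F_n(\phi)+i\tilde F_n(\phi)$ with $F_n$ and $\tilde F_n$ Hermitian. Let $Z_n$ be the list of $\mathcal O_n$, $\mathcal D_n$ and their adjoints. Then Eq.~(\ref{rec}) becomes
\begin{equation}
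F_{n+1}=\mathcal LF_n+\mathcal E,\qquad\tilde F_{n+1}=\mathcal L\tilde F_n+\tilde{\mathcal E},\qquad Z_{n+1}=\delta\mathcal M(F_n,\tilde F_n,Z_n),\label{rec2}
\end{equation}
where $\mathcal E$ and $\tilde{\mathcal E}$ have the form $\mathcal M(\delta F_n,\delta\tilde F_n,Z_n)$.

We control this recursion with a shrinking strip of analyticity, as in proofs of the Cauchy-Kovalevskaya theorem \cite{Nirenberg}. The norms $\|A\|_\rho=\sum_me^{\rho|m|}\|A_m\|$, $\rho\ge0$, are submultiplicative and invariant under real shifts of $\phi$. For $h\ge0$ they satisfy
\begin{equation}
\|A\|_\rho+h\|A'\|_\rho\le\|A\|_{\rho+h}.\label{gain}
\end{equation}
Set $\rho_n=1-n/L$. We claim that $F_n$ has an inverse of finite $\rho_n$-norm, and that $X_n=F_n'F_n^{-1}$ and $Y_n=\tilde F_nF_n^{-1}$ obey
\begin{equation}
\|Z_nF_n^{-1}\|_{\rho_n}\le K_1\delta,\qquad\|X_n\|_{\rho_n}\le K_2n,\qquad\|Y_n\|_{\rho_n}\le K_2\delta n .\label{ind}
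\end{equation}
The universal constants $K_1,K_2\ge1$ are chosen in this order, and the bound $c$ on $\delta L$ is chosen last. The constants $C$ below do not depend on $K_1$ or $K_2$.

The claim holds at $n=0$ for large enough $K_1$. Assume it at some $n<L$, drop the index, and write $\rho=\rho_n$ and $\rho'=\rho_{n+1}$. For small $c$ we have $|\epsilon|\|X\|_\rho\le1/20$ and $\|Y\|_\rho\le1$. The ratio $T_s=F(\phi-\epsilon s)F(\phi)^{-1}$ solves $\partial_sT_s=-\epsilon X(\phi-\epsilon s)T_s$, so
\begin{equation}
\|T_s\|_\rho\le e^{s/20},\qquad\|T_s-1\|_\rho\le|\epsilon|\|X\|_\rho\,s\,e^{s/20}.
\end{equation}
For any operator function $A$ on the first $n$ sites,
\begin{equation}
\chi(AF)F^{-1}=A\,(\chi F)F^{-1}+\chi_1\epsilon A'+\int[A(\phi-\epsilon s)-A(\phi)]\,T_s\,d\mu(s).
\end{equation}
The coefficients of $\mathcal L$ are even operators on the new site, so they commute with $A$. With $G_0=(\mathcal LF)F^{-1}$, we obtain
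\begin{align}
&\|\mathcal M(AF)F^{-1}\|_{\rho'}\le C\|A\|_{\rho'+|\epsilon|},\qquad\|G_0-G_*\|_{\rho'}\le C|\epsilon|\|X\|_\rho,\label{estM}\\
&\mathcal L(AF)F^{-1}=AG_0+R(A),\qquad\|R(A)\|_{\rho'}\le C|\epsilon|\|A'\|_{\rho'}.\label{estR}
\end{align}

Each argument of $\mathcal E$ and $\tilde{\mathcal E}$ equals $AF$ with $\|A\|_\rho\le K_1\delta$. Its derivative is $(A'+AX)F$, and Eq.~(\ref{gain}) gives $\|A'\|_{\rho'+|\epsilon|}\le2L\|A\|_\rho$. Therefore
\begin{equation}
\|\mathcal EF^{-1}\|_{\rho'}+\|\tilde{\mathcal E}F^{-1}\|_{\rho'}\le CK_1\delta,\qquad
\|\mathcal E'F^{-1}\|_{\rho'}+\|X\mathcal EF^{-1}\|_{\rho'}\le CK_1K_2\delta L\le1 .
\end{equation}
It follows that $G=F_{n+1}F^{-1}=G_0+\mathcal EF^{-1}$ is within $C(K_1+K_2)\delta L$ of $G_*$. By Eq.~(\ref{Ginv}) and a Neumann series, $\|G^{-1}\|_{\rho'}\le C$. Thus $F_{n+1}^{-1}=F^{-1}G^{-1}$ exists. Equations (\ref{rec2}) and (\ref{estM}) give $\|Z_{n+1}F_{n+1}^{-1}\|_{\rho'}\le C\delta$, which fixes $K_1$.

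In the other two ratios, Eq.~(\ref{estR}) makes $G$ cancel from the leading term:
\begin{equation}
\begin{split}
X_{n+1}&=X+\big[R(X)+(\mathcal L'F)F^{-1}+\mathcal E'F^{-1}-X\mathcal EF^{-1}\big]G^{-1},\\
Y_{n+1}&=Y+\big[R(Y)+\tilde{\mathcal E}F^{-1}-Y\mathcal EF^{-1}\big]G^{-1},
\end{split}
\end{equation}
where $\mathcal L'=\sigma_\phi'f(p)$. Since $C|\epsilon|\le1/L=\rho-\rho'$ for small $c$, Eq.~(\ref{gain}) absorbs the terms $R(X)$ and $R(Y)$. We find
\begin{equation}
\|X_{n+1}\|_{\rho'}\le\|X\|_\rho+C,\qquad\|Y_{n+1}\|_{\rho'}\le\|Y\|_\rho+CK_1\delta .
\end{equation}
The choice $K_2=CK_1$ completes the induction.

Thus, for every real $\phi$, the Hermitian operator $F_L(\phi)$ is invertible throughout the interval (\ref{lower}). It is continuous in $\gamma$, and at $\gamma=0$ it is the product of the positive operators $G_*$ on all sites. It is therefore positive on the whole interval, and so is
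\begin{equation}
\Theta=\int_0^{2\pi}F_L(\phi)\,\frac{d\phi}{2\pi}.
\end{equation}
This proves (i). Appendix~\ref{appB} uses the same family $\Omega(\lambda)$, with $\lambda$ near $1$, to obtain the sharp lower bound in (iii).

\section{Dissipative Fermi-Hubbard chain: Symmetry breaking}\label{sec4}

To prove (ii), we follow one real eigenvalue as $\gamma$ grows and show that it must reach a branch point. We return to the gauge of Eq.~(\ref{H}) and may assume $N\le L$ and $U=-4u<0$.

\subsection{Bethe ansatz equations}

Take the sector with $N_\uparrow=M=\lfloor N/2\rfloor$. The Shiba transformation $c_{j\downarrow}\to(-1)^jc^\dagger_{j\downarrow}$ \cite{Shiba} maps it, up to a real constant, to a repulsive chain with imaginary boundary magnetic fields. That chain has $\ell$ electrons, of which $M$ carry the minority spin, with $1\le M\le\ell/2$.

Its Bethe ansatz solution is given in Eqs.~(2.2)--(2.8) of Ref.~\cite{Deguchi}. The derivation is algebraic and applies to complex fields. Put $s_j=\sin k_j$, $e_n(x)=(x+inu)/(x-inu)$ and $\xi=(\gamma+\gamma^{-1})/2$, with $\gamma<1$. A nonzero Bethe wave function is an eigenvector with energy $E=-2\sum_{j=1}^\ell\cos k_j$ if
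\begin{equation}
\begin{split}
e^{2ik_j(L+1)}\frac{1+\gamma^2e^{-2ik_j}}{1+\gamma^2e^{2ik_j}}&=\prod_{\beta,\pm}e_1(s_j\pm\Lambda_\beta),\\
\prod_{j,\pm}e_1(\Lambda_\alpha\pm s_j)&=\prod_\pm e_1(\Lambda_\alpha\pm\xi)\prod_{\beta\ne\alpha,\pm}e_2(\Lambda_\alpha\pm\Lambda_\beta).
\end{split}
\end{equation}
Write $e_n=e^{2i\varphi_n}$ with $\varphi_n(x)={\rm arccot}(x/nu)\in(0,\pi)$. We seek real solutions with $\Lambda_1<\dots<\Lambda_M$ of
\begin{align}
&z(k_j)\equiv(L+1)k_j-\arg(1+\gamma^2e^{2ik_j})+\sum_\beta[\varphi_1(\Lambda_\beta-s_j)-\varphi_1(\Lambda_\beta+s_j)]=\pi j,\label{BA1}\\
&\Phi_\alpha\equiv\sum_{j,\pm}\varphi_1(\Lambda_\alpha\pm s_j)-\sum_\pm\varphi_1(\Lambda_\alpha\pm\xi)-\sum_{\beta\ne\alpha,\pm}\varphi_2(\Lambda_\alpha\pm\Lambda_\beta)+\pi(M-\alpha)=0 .\label{BA2}
\end{align}
We work in the region
\begin{equation}
\Lambda_1\ge\Lambda_0\equiv u\cot\frac{\pi}{2\ell},\qquad\xi\ge\Lambda_0/2 .\label{region}
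\end{equation}
Here $\Lambda_0\ge u\ell/2\ge uM$, and $\Lambda_0$ is large when $C_0$ is large.

In this region $z'(k)=L+1+O(1/\Lambda_0)\ge L$, while $z(0)=0$ and $z(\pi)=(L+1)\pi$. Equation (\ref{BA1}) therefore determines $k_j\in(0,\pi)$ as analytic functions of $\Lambda$ and $\xi$. Define $\Delta_{\beta j}=\varphi_1'(\Lambda_\beta+s_j)-\varphi_1'(\Lambda_\beta-s_j)$, so that $0<\Delta_{\beta j}\le Cu/\Lambda_\beta^3$. Then
\begin{equation}
\frac{\partial k_j}{\partial\Lambda_\beta}=\frac{\Delta_{\beta j}}{z'(k_j)}>0,\qquad\Big|\frac{\partial k_j}{\partial\xi}\Big|\le\frac C{L\xi^3},\qquad\frac{\partial\Phi_\alpha}{\partial k_j}=\Delta_{\alpha j}\cos k_j .\label{dk}
\end{equation}
In particular $\partial E/\partial\Lambda_\beta>0$.

After the $k_j$ are eliminated, the matrix $J_{\alpha\beta}=\partial\Phi_\alpha/\partial\Lambda_\beta$ is symmetric, and
\begin{equation}
J_{\alpha\beta}<0\quad(\alpha\ne\beta),\qquad\partial\Phi_\alpha/\partial\xi<0 .\label{signs}
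\end{equation}
To see this, let $a\le b$ be the two variables involved in the derivative. Since $b\ge u$, the explicit dependence in Eq.~(\ref{BA2}) contributes
\begin{equation}
\varphi_n'(a-b)-\varphi_n'(a+b)=-\frac{4nuab}{[(a-b)^2+n^2u^2][(a+b)^2+n^2u^2]}\le-\frac{ua}{5b^3},
\end{equation}
with $n=2$ or $n=1$. By Eq.~(\ref{dk}), the dependence through the $k_j$ contributes at most $C(u^2+u)/(ab)^3$, which is smaller by a factor $O(\Lambda_0^{-3})$.

\subsection{The $\eta$-paired branch and its end point}

We start the branch at $\xi=\infty$. Set $\Lambda_\alpha=\xi r_\alpha$ and $v_\alpha=r_\alpha^{-2}$, with $1<r_1<\dots<r_M$. Then $\xi\Phi_\alpha/u$ is analytic in $1/\xi$ and tends to $-\partial\ln W/\partial r_\alpha$, where
\begin{equation}
W=\prod_\alpha v_\alpha^{\ell-2M+1}(1-v_\alpha)\prod_{\alpha<\beta}(v_\alpha-v_\beta)^2 .
\end{equation}
This is the electrostatic problem of Stieltjes \cite{Szego}. The function $\ln W$ has a negative definite Hessian in $v$ and tends to $-\infty$ at the boundary of the domain, so it has a nondegenerate maximum. The implicit function theorem gives a real solution for all large $\xi$, with $J$ positive definite.

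The corresponding wave function is nonzero for large $\xi$. Its spin amplitude is $\prod_\alpha\mathcal B(\Lambda_\alpha)$ applied to the polarized state, where $\mathcal B$ is the off-diagonal entry of Sklyanin's double-row monodromy matrix \cite{Sklyanin}. Up to scalars, each row equals $1+(2iu/\Lambda)\sum_jP_{0j}+O(\xi^{-2})$, with $P_{0j}$ a spin permutation. The reflection matrix is diagonal, with entries $O(\xi)$ and trace $2\xi$. Hence $\mathcal B(\Lambda_\alpha)\to4iuS^-/r_\alpha$, and the amplitude tends to a nonzero symmetric spin state. The scattering matrices act trivially on such a state, and the reflections become free as $\gamma\to0$. The wave function thus tends to this spin state times the Slater determinant of the standing waves $k_j=\pi j/(L+1)$. For even $N$, this is the Shiba image of Yang's $\eta$-paired state \cite{Yang}.

Now decrease $\xi$ and continue the solution for as long as $J$ is positive definite. A positive definite matrix with negative off-diagonal entries has an entrywise positive inverse. Equation (\ref{signs}) then gives $d\Lambda/d\xi=-J^{-1}\partial_\xi\Phi>0$, so all roots decrease. They cannot meet, because $\Lambda_\alpha=\Lambda_{\alpha+1}$ would give $\Phi_\alpha-\Phi_{\alpha+1}=\pi$.

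The equation $\Phi_1=0$ limits how far the branch can extend. Its last two terms add up to $\sum_{\beta>1}[\varphi_2(\Lambda_\beta-\Lambda_1)-\varphi_2(\Lambda_\beta+\Lambda_1)]\ge0$, and $\varphi_1$ is convex on $x>0$. Hence
\begin{equation}
2\ell\varphi_1(\Lambda_1)\le\varphi_1(\Lambda_1-\xi)+\varphi_1(\Lambda_1+\xi)<\pi ,\label{key}
\end{equation}
which gives $\Lambda_1>\Lambda_0$. If $\xi<\Lambda_1$, we also use that $x\varphi_1(x)$ increases on $x>0$, so that Eq.~(\ref{key}) gives $2\ell-1<\Lambda_1/(\Lambda_1-\xi)$. Whether or not $\xi<\Lambda_1$, it follows that
\begin{equation}
\xi>\xi_0\equiv\frac{2\ell-2}{2\ell-1}\Lambda_0 .
\end{equation}
These strict inequalities keep the branch and its limit inside the region (\ref{region}). The continuation must therefore stop at some $\xi_*>\xi_0$, where the roots have distinct limits and $J$ is positive semidefinite and singular.

By Eq.~(\ref{signs}) and the Perron-Frobenius theorem, the kernel of $J$ is spanned by one vector $\omega$ with positive entries. Since $\omega\cdot\partial_\xi\Phi<0$, the solutions near this point form an analytic curve with tangent $(d\Lambda,d\xi)=(\omega,0)$. Along this tangent $dE>0$. We can thus use $E$ as a parameter, and $\xi(E)$ is analytic with $\xi'(E_*)=0$.

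The characteristic equation of the transformed Hamiltonian holds on the branch for large $\xi$. By analyticity it holds on the whole curve, including complex $E$ near $E_*$. The function $\xi(E)$ is not constant, so $\xi-\xi_*$ vanishes to a finite order of at least two at $E_*$. Consequently $\xi(E)$ is real at nonreal points $E$ arbitrarily close to $E_*$. These are nonreal eigenvalues at real $\gamma$ arbitrarily close to $\gamma(\xi_*)$. We conclude that $\gamma_c<\gamma(\xi_0)$, which is Eq.~(\ref{upper}).

As a check, take $L=N=2$ and $u\to\infty$. Equation (\ref{BA2}) gives $(\zeta+1)^2=2(\xi/u)^2(\zeta-1)$ with $\zeta=\Lambda_1^2/u^2$. Its roots merge at $\xi=2u$, which reproduces $|U_c|=t^2/\gamma$ of Ref.~\cite{Pan}.

\section{Summary and outlook}\label{sec5}

We have extended the two-site threshold $|U|\gamma=t^2$ to Hubbard chains of arbitrary length. In long chains with $|U|\ge t$, the first complex eigenvalues appear when $|U|\gamma L/t^2$ is of order one, at every filling. At fixed particle number, the critical value of this combination tends to $\pi$ for every nonzero $U$.

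Some questions remain open. We have not determined the prefactor at finite density, and there the bounds (\ref{lower}) and (\ref{upper}) differ by a factor of order $t/|U|$ at weak coupling. Our results concern the first onset of complex eigenvalues and do not exclude unbroken windows at larger $\gamma$. They also do not give the overlap of a particular state, such as the Mott state, with the first unstable mode.

Finally, Eq.~(\ref{limit}) can be tested with two atoms of opposite spin in a lattice with the loss profile of Sec.~\ref{sec2}. The fraction of runs in which both atoms survive, multiplied by $e^{8\gamma\tau}$, measures ${\rm Tr}\,\widetilde\rho(\tau)$. For a generic initial state, its exponential growth first sets in near $\gamma=\pi t^2/(|U|L)$, whereas without interaction it requires $\gamma\gtrsim t$.

\appendix

\section{Derivation of the intertwining relation}\label{appA}

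The operators (\ref{rep}) satisfy $[\mathsf a,\mathsf d]=0$ and
\begin{equation}
\begin{split}
&[\mathsf a,\mathsf b]=i\epsilon\mathsf b,\qquad[\mathsf a,\mathsf c]=-i\epsilon\mathsf c,\qquad[\mathsf d,\mathsf b]=-4i\epsilon\mathsf b,\qquad[\mathsf d,\mathsf c]=4i\epsilon\mathsf c,\\
&\mathsf{cb}=\mathsf a(\mathsf d-4i\epsilon)+w^2,\qquad\mathsf{bc}=(\mathsf a-i\epsilon)\mathsf d+w^2 .
\end{split}\label{alg}
\end{equation}
Since $\Omega$ conserves $N$, we may replace the interaction by $U\sum_jV_j$. In the gauge of Sec.~\ref{sec3}, the commutator with the hopping term acts on symbols as $i$ times the derivation $x_j\to x_{j+1}-x_{j-1}$, $y_j\to y_{j+1}-y_{j-1}$. Variables outside the chain are zero.

For a site $j$, abbreviate $x=x_j$, $y=y_j$, $x'=x_{j-1}$ and $y'=y_{j+1}$. The derivation is $\sum_j\nabla_j$, where $\nabla_j$ sends
\begin{equation}
x'\to x,\qquad x\to-x',\qquad y\to y',\qquad y'\to-y .
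\end{equation}
Only the $y$ part is present in $\nabla_1$, and only the $x$ part in $\nabla_L$. With $\nu_j=n_j-1$, Eq.~(\ref{inter}) reads
\begin{equation}
\sum_j\big(\nabla_j\Omega-iU[V_j,\Omega]\big)+\gamma\{\nu_1-\nu_L,\Omega\}=0 .
\end{equation}
The terms of site $j$ act only on $B_{j-1}B_j$. We show that they vanish site by site.

We use the identity $(\theta\zeta)(\theta\zeta')=-\theta^2(\zeta\zeta')$ and the following one-site rules. The operator $V$ commutes with even operators. For a doublet $\zeta$ from another site,
\begin{equation}
\begin{aligned}
{}[V,(x\zeta)]&=-x^2(y\zeta),\qquad&[V,x^2(y\zeta)]&=-\tfrac14(x\zeta),\\
[V,(y\zeta)]&=y^2(x\zeta),&[V,y^2(x\zeta)]&=\tfrac14(y\zeta).
\end{aligned}
\end{equation}
The anticommutator $\{\nu,\cdot\}$ equals $2[V,\cdot]$ on the arguments in the first line and $-2[V,\cdot]$ on those in the second. It maps $1,x^2,y^2,x^2y^2$ to $2(xy),0,0,-(xy)/2$.

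In the bulk, the part of $B_{j-1}B_j$ linear in $w$ is
\begin{equation}
wQ\,[\mathsf a+\mathsf b(x^2+x'^2)+\mathsf c(y^2+y'^2)-\mathsf dQ^2/6],\qquad Q=(x'y)+(xy').
\end{equation}
It is annihilated by $\nabla_j$, and it is the only part that does not commute with $V_j$. Using $Uw=4\epsilon$, we find that site $j$ contributes
\begin{equation}
\begin{split}
(xx')\big\{&[\mathsf b,\mathsf a]+i\epsilon\mathsf b+(\mathsf{da}-\mathsf{cb}+w^2-4i\epsilon\mathsf a)y^2\\
&-(\mathsf{ad}-\mathsf{bc}+w^2-i\epsilon\mathsf d)y'^2+([\mathsf d,\mathsf c]-4i\epsilon\mathsf c)y^2y'^2\big\}\\
{}+(yy')\big\{&[\mathsf c,\mathsf a]-i\epsilon\mathsf c+(\mathsf{da}-\mathsf{bc}+w^2-i\epsilon\mathsf d)x'^2\\
&-(\mathsf{ad}-\mathsf{cb}+w^2-4i\epsilon\mathsf a)x^2+([\mathsf d,\mathsf b]+4i\epsilon\mathsf b)x^2x'^2\big\}.
\end{split}
\end{equation}
Every coefficient vanishes by Eq.~(\ref{alg}).

At the left end, write $B_0=l_0+l_1y^2$, with $l_0=\langle0|$ and $l_1=l_0\mathsf c/a_*\propto\langle1|$. The first site contributes
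\begin{equation}
\begin{split}
&(yy')\big\{l_1(\mathsf a-i\epsilon-2\gamma\kappa)-l_0\mathsf c+[l_1\mathsf b-l_0(\mathsf d-4i\epsilon+8\gamma\kappa)]x^2\big\}\\
&+\tfrac12(xy)\big\{\gamma(4l_0\mathsf a-l_1\mathsf b)-8\kappa l_0+[\gamma(4l_0\mathsf c-l_1\mathsf d)-8\kappa l_1]y'^2\big\}.
\end{split}\label{left}
\end{equation}
The identity $\gamma(1-\gamma\kappa)=\kappa$ gives $f_0^2=(1-2\gamma\kappa)^2-\lambda^2$, and hence $l_1\mathsf b=-4(1-\lambda-2\gamma\kappa)l_0$. With these relations all four coefficients vanish. The last site contributes minus the expression (\ref{left}), with $x\leftrightarrow y$, $\mathsf b\leftrightarrow\mathsf c$ and the auxiliary products reversed. It vanishes in the same way, which proves Eq.~(\ref{inter}).

\section{Derivation of the threshold at fixed particle number}\label{appB}

Fix $N$, $U\ne0$ and $0<g_0<\pi$. Let $0<\gamma\le g_0/(|U|L)$, so that $g=\epsilon L$ obeys $|g|\le g_0$. We show that a positive metric exists on the $N$-particle space for large $L$. Error estimates may depend on $N$, $U$ and $g_0$, but are uniform in $\gamma$.

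Take $\lambda_s=1-(s+ig)/(2L)$ for $s=0,\dots,N$. Only auxiliary states with $|m|\le N+1$ contribute, and for them
\begin{equation}
f_m^2=\frac{s+(2m+1)ig}{L}+O(L^{-2}).
\end{equation}

\emph{Matrix elements.} Consider two occupation configurations that differ on $r\le2N$ sites, which we call changed. The matrix element of $\Omega(\lambda_s)$ is a product of transfer matrices given by Eq.~(\ref{rec}). In the variables $(\mathcal F,\mathcal O/\sqrt w,\mathcal D/w)$, the transfer matrix is $O(L^{-1/2})$ at a changed site. At an unchanged site, where odd operators do not contribute, it is the projector on $\mathcal F$ plus $O(1/L)$. The matrix element is therefore $O(L^{-r/2})$.

Over a nonempty run of unchanged sites, the product equals that of the $\mathcal F$ blocks up to $O(1/L)$. Indeed, each excursion out of that block costs $O(L^{-2})$ and has at most $L$ starting points. So if no two changed sites are adjacent, we may keep only the tensor (\ref{Lax}), with an error $O(L^{-r/2-1})$.

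That tensor leaves singly occupied sites fixed. Suppose it creates pairs on a set of sites $\mathcal I$ and removes pairs on a set $\mathcal J$, with $|\mathcal I|=|\mathcal J|=r/2$. Reading from left to right, $m$ goes up by one at each site of $\mathcal J$ and down by one at each site of $\mathcal I$. The unchanged sites give the factors $1+i\epsilon m$, which combine into a phase. To the same accuracy, the matrix element is
\begin{equation}
\exp\Big[i\epsilon\Big(\sum_{j\in\mathcal I}j-\sum_{j\in\mathcal J}j\Big)\Big]L^{-r/2}\,\mathcal P(s),\qquad\mathcal P(s)=\prod_{{\rm steps}\ m\to m+1}[s+(2m+1)ig].
\end{equation}
The phase is a conjugation by a diagonal unitary and does not affect positivity, so we omit it.

\emph{A combination of solutions.} Introduce oscillators with $[\alpha,\bar\alpha]=2ig$. Place $\alpha$ on the sites of $\mathcal J$ and $\bar\alpha$ on those of $\mathcal I$. Their ordered product equals $\mathcal P(\hat s)$, where $\hat s=\{\alpha,\bar\alpha\}/2$. Take the Gaussian functional whose nonzero contractions are $\langle\alpha\bar\alpha\rangle=\beta+ig$ and $\langle\bar\alpha\alpha\rangle=\beta-ig$, with a real constant $\beta$ to be chosen. Wick's theorem gives a permanent,
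\begin{equation}
L^{-r/2}\langle\mathcal P(\hat s)\rangle={\rm per}\,K_{\mathcal I\mathcal J},\qquad K_{jl}=\frac{\beta+ig\,{\rm sgn}(j-l)}L .
\end{equation}
By Lagrange interpolation, there are bounded coefficients $b_s$ such that $\langle\mathcal P(\hat s)\rangle=\sum_{s=0}^Nb_s\mathcal P(s)$ for all polynomials of degree at most $N$. The operator $\bar\Omega=\sum_sb_s\Omega(\lambda_s)$ again solves Eq.~(\ref{inter}).

Let $\Gamma$ be the operator that keeps the positions and spins of single atoms fixed and has the entries ${\rm per}(1+K)_{SS'}$ between sets $S,S'$ of doubly occupied sites. These entries equal ${\rm per}\,K_{\mathcal I\mathcal J}+O(L^{-r/2-1})$. Thus the entries of $\bar\Omega-\Gamma$ are $O(L^{-r/2})$ if two changed sites are adjacent, and $O(L^{-r/2-1})$ otherwise.

\emph{Norm of the error.} Split $\bar\Omega-\Gamma$ according to the numbers $r_1$ of sites that cease to be empty and $r_2$ of sites that become empty, so that $r_1+r_2\le r$. Each piece has $O(L^{r_1})$ entries in a column and $O(L^{r_2})$ in a row. If two changed sites are adjacent, then either $r_1+r_2<r$ or one of these counts loses a factor $L$. The norm of a matrix is at most the geometric mean of its largest absolute row and column sums. Applying this to each case gives
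\begin{equation}
\|\bar\Omega-\Gamma\|=O(L^{-1/2}).\label{err}
\end{equation}

\emph{Positivity.} On vectors whose entries sum to zero, ${\rm sgn}(j-l)$ has the same quadratic form as the circulant matrix ${\rm sgn}(j-l)-2(j-l)/L$. The eigenvalues of the latter on this subspace are $i\cot(\pi n/L)$, $1\le n<L$. Hence the form of $1+K$ is bounded below there by
\begin{equation}
1-\frac{|g|}L\cot\frac\pi L\ge1-\frac{g_0}\pi .
\end{equation}
On the normalized constant vector the form equals $1+\beta$, and the coupling between the two subspaces has norm at most $g_0$. A large enough $\beta$, depending only on $g_0$, therefore gives $1+K\ge\mu\equiv(1-g_0/\pi)/2$.

Each block of $\Gamma$ is a principal submatrix of the bosonic second quantization of $1+K$, so $\Gamma\ge\mu^N$. By Eq.~(\ref{err}), the Hermitian part of $\bar\Omega$ is positive for large $L$, and $\gamma_c\ge g_0/(|U|L)$. Letting $g_0\to\pi$ and using Eq.~(\ref{upper}) proves Eq.~(\ref{limit}).

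\begin{thebibliography}{99}
\bibitem{Daley} A. J. Daley, Adv. Phys. \textbf{63}, 77 (2014).
\bibitem{Bender} C. M. Bender and S. Boettcher, Phys. Rev. Lett. \textbf{80}, 5243 (1998).
\bibitem{Luo} J. Li, A. K. Harter, J. Liu, L. de Melo, Y. N. Joglekar, and L. Luo, Nat. Commun. \textbf{10}, 855 (2019).
\bibitem{Jin} L. Jin and Z. Song, Phys. Rev. A \textbf{80}, 052107 (2009).
\bibitem{Bendix} O. Bendix, R. Fleischmann, T. Kottos, and B. Shapiro, Phys. Rev. Lett. \textbf{103}, 030402 (2009).
\bibitem{Pan} L. Pan, X. Wang, X. Cui, and S. Chen, Phys. Rev. A \textbf{102}, 023306 (2020); arXiv:2003.08864.
\bibitem{Korff} C. Korff and R. Weston, J. Phys. A \textbf{40}, 8845 (2007).
\bibitem{Morin} A. Morin-Duchesne, J. Rasmussen, P. Ruelle, and Y. Saint-Aubin, J. Stat. Mech. (2016) 053105.
\bibitem{Kattel} P. Kattel, P. R. Pasnoori, and N. Andrei, arXiv:2301.06004.
\bibitem{Wang} H.-R. Wang, B. Li, F. Song, and Z. Wang, arXiv:2301.11896.
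\bibitem{Prosen} T. Prosen, Phys. Rev. Lett. \textbf{112}, 030603 (2014).
\bibitem{Popkov} V. Popkov and T. Prosen, Phys. Rev. Lett. \textbf{114}, 127201 (2015).
\bibitem{Scholtz} F. G. Scholtz, H. B. Geyer, and F. J. W. Hahne, Ann. Phys. \textbf{213}, 74 (1992).
\bibitem{Nirenberg} L. Nirenberg, J. Differential Geom. \textbf{6}, 561 (1972).
\bibitem{Shiba} H. Shiba, Prog. Theor. Phys. \textbf{48}, 2171 (1972).
\bibitem{Deguchi} T. Deguchi and R. Yue, arXiv:cond-mat/9704138.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Sec.~6.7.
\bibitem{Sklyanin} E. K. Sklyanin, J. Phys. A \textbf{21}, 2375 (1988).
\bibitem{Yang} C. N. Yang, Phys. Rev. Lett. \textbf{63}, 2144 (1989).
\end{thebibliography}

\end{document}
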